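# The horocyclic metric and its duality from the quasi-invariance of extremal length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miyachi, Ohshika and Papadopoulos proved that the horocyclic norm on Teichmüller space is twice the Teichmüller norm, and that the Legendre transform relates horocyclic vectors to differentials of length. Their proof quotes the infinitesimal Teichmüller theorem, Royden's strict convexity theorem and Gardiner's variational formula. We give a short proof, for all surfaces of finite type, that quotes none of these. One elementary lemma gives the norm identity. The same lemma gives the duality, using only the fact that a $K$-quasiconformal map changes extremal length by at most a factor $K$.

## 1. The theorem

Let $\mathcal T$ be the Teichmüller space of a closed surface with finitely many marked points. We assume $\dim\mathcal T>0$. The torus is allowed. Fix $x\in\mathcal T$, with underlying Riemann surface $M$. We use the following standard definitions [Ga2, MOP].

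Let $Q$ be the finite-dimensional space of integrable quadratic differentials on $M$ that are holomorphic off the marked points. Put $\|q\|=\int_M|q|$. The tangent space $T=T_x\mathcal T$ is the dual of $Q$. Its elements are classes $[\mu]$ of bounded Beltrami differentials, with pairing $\langle[\mu],q\rangle=\int_M\mu q$. The *Teichmüller norm* is
$$\kappa(v)=\max_{\|q\|=1}\operatorname{Re}\langle v,q\rangle .$$
For $\|\mu\|_\infty<1$, let $x^\mu$ be the deformation of $x$ with Beltrami coefficient $\mu$. The map $\mu\mapsto x^\mu$ is holomorphic, and its derivative at $0$ is $\mu\mapsto[\mu]$. For $q\neq0$, put
$$\mu_q=\bar q/|q|,\qquad u_q=[\mu_q].$$

Let $\mathcal{MF}$ be the space of measured foliations, including $0$. Each $\lambda\in\mathcal{MF}$ is the vertical foliation $|\operatorname{Re}\sqrt q|$ of exactly one $q=q_{\lambda,x}\in Q$, and $\lambda\mapsto q_{\lambda,x}$ is a homeomorphism [HM, Ga2]. This result of Hubbard and Masur is needed to define the objects in the theorem. The *length* of $\lambda$ is the square root of its extremal length:
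$$\ell_\lambda(x)=\|q_{\lambda,x}\|^{1/2}.$$

For $\lambda\ne0$, write $q=q_{\lambda,x}$ and $\ell=\ell_\lambda(x)$. The *horocyclic deformation* along $\lambda$ is the path
$$t\mapsto x^{k(t)\mu_q},\qquad k(t)=\frac{\zeta-i}{\zeta+i},\quad \zeta=i-t\ell .$$
Since $k'(0)=i\ell/2$, its initial velocity is
$$H_\lambda=\tfrac{i}{2}\,\ell\,u_q. \tag{1}$$
This is the *horocyclic vector*, written $\partial/\partial t_\lambda$ in [MOP]. Set $H_0=0$.

The *Legendre transform* $J(q)$ of $q\in Q$ is the maximiser over $v\in T$ of
$$\operatorname{Re}\langle v,q\rangle-\tfrac12\kappa(v)^2-\tfrac12\|q\|^2. \tag{2}$$
For a real function $\phi$ differentiable at $x$, the element $\partial\phi\in Q$ is defined by $d\phi(v)=2\operatorname{Re}\langle v,\partial\phi\rangle$.

**Theorem** (Miyachi–Ohshika–Papadopoulos).

**(A)** *The map $\lambda\mapsto H_\lambda$ is a homeomorphism $\mathcal{MF}\to T$. The horocyclic norm, defined by $\|H_\lambda\|_h=\ell_\lambda(x)$, equals $2\kappa$.*

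**(B)** *The maximiser of (2) exists and is unique. It is $J(q)=\|q\|u_q$ for $q\ne0$, and $J(0)=0$.*

**(C)** *For every $\lambda\in\mathcal{MF}$, the function $\ell_\lambda$ is differentiable and $J(\partial\ell_\lambda)=iH_\lambda$.*

These statements cover Theorem 4.1, Proposition 4.2 and Theorem 4.2 of [MOP]. The torus results of that paper, Theorems 3.1 and 3.2, follow as special cases (§5).

## 2. Previous proofs and what is new

The only earlier proof I know is that of [MOP]. It treats the torus by a separate calculation. The general case is a brief deduction from three quoted theorems.

1. **The infinitesimal Teichmüller existence and uniqueness theorem** is used for (A) and (B).
2. **Royden's theorem** that $\kappa$ is strictly convex [Ro] is used for (B).
3. **Gardiner's formula**, $d(\ell_\lambda^2)(v)=-2\operatorname{Re}\langle v,q_{\lambda,x}\rangle$, is used for (C).

Most of the work lies in the third. Given (1) and (B), it is equivalent to (C). Gardiner derived it from the minimal norm property, a Dirichlet principle for measured foliations [Ga1, GL]. Wentworth derived it from the first variation of energy for harmonic maps to $\mathbb R$-trees [We]. Miyachi gave another derivation for generic differentials [Mi, §7.1].

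Beyond the definitions in §1, our proof uses one fact from Teichmüller theory (see [Ke]).

**Quasi-invariance.** *If there is a $K$-quasiconformal map from $y\in\mathcal T$ to $y'\in\mathcal T$ compatible with the markings, then*
$$\ell_\lambda(y')^2\le K\,\ell_\lambda(y)^2\qquad\text{for all }\lambda\in\mathcal{MF}. \tag{QI}$$

This is Grötzsch's length–area inequality. Its short proof is recalled in the appendix, and it involves no variational formula.

**The new step is the proof of (C).** By (QI), $\log\ell_\lambda$ has slope at most $1$. An affine stretch attains this slope in the direction $u_q$, where $q=q_{\lambda,x}$. The unit ball of $\kappa$ has only one supporting hyperplane at $u_q$, and this forces both the existence and the value of the derivative. We need no Dirichlet principle, no harmonic maps, and no continuity of $q_{\lambda,x}$ in $x$.

The statement about supporting hyperplanes is the Lemma below, which also replaces items 1 and 2. That lemma is classical, and the differentiation of the $L^1$ norm in its proof goes back to Royden [Ro]. The principle that a Lipschitz function is differentiable where it attains its maximal slope in a smooth direction of the norm comes from Banach space theory; see Fitzpatrick [Fi]. We prove the case we need. Su and Tan [ST] use (QI) and its sharpness to show that horospheres are equidistant, but they take Gardiner's formula as given.

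## 3. The lemma, and proofs of (A) and (B)

**Lemma.** *Let $q\in Q$ with $\|q\|=1$. Then $\kappa(u_q)=\langle u_q,q\rangle=1$, and:*

*(a) if $p\in Q$, $\|p\|\le1$ and $\operatorname{Re}\langle u_q,p\rangle=1$, then $p=q$;*

*(b) if $v\in T$, $\kappa(v)\le1$ and $\operatorname{Re}\langle v,q\rangle=1$, then $v=u_q$.*

*Proof.* For every $p\in Q$,
$$\operatorname{Re}\langle u_q,p\rangle=\int_M\operatorname{Re}(p/q)\,|q|\le\|p\|.$$
Equality holds exactly when the meromorphic function $p/q$ is nonnegative almost everywhere. By the open mapping theorem it is then constant. This proves the first assertion and (a).

For (b), fix $p\in Q$. The function
$$t\mapsto\|q+tp\|-\operatorname{Re}\langle v,q+tp\rangle\qquad(t\in\mathbb R)$$
is nonnegative and vanishes at $0$. We may differentiate under the integral at $0$, because $q\ne0$ almost everywhere and the difference quotients of $|q+tp|$ are bounded by $|p|$. The derivative is $\operatorname{Re}\langle u_q-v,p\rangle$. It must vanish for every $p$, so $v=u_q$. ∎

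In particular, the norm dual to $\kappa$ is $\|\cdot\|$.

**Proof of (A).** Consider the map $q\mapsto u_q$ from the unit sphere of $Q$ to the unit sphere of $T$. It is continuous by dominated convergence and injective by (a). It is surjective by (b), applied to a $q$ attaining the maximum that defines $\kappa(v)$. By compactness it is a homeomorphism.

Hence $q\mapsto\frac i2\|q\|^{1/2}u_q$, with $0\mapsto0$, is a homeomorphism $Q\to T$. By (1), $\lambda\mapsto H_\lambda$ is a homeomorphism and $2\kappa(H_\lambda)=\ell_\lambda(x)$. ∎

**Proof of (B).** Since $\operatorname{Re}\langle v,q\rangle\le\kappa(v)\|q\|$, the expression (2) is at most $-\frac12(\kappa(v)-\|q\|)^2\le0$. It equals $0$ exactly when $\kappa(v)=\|q\|$ and $\operatorname{Re}\langle v,q\rangle=\|q\|^2$. For $q=0$ this means $v=0$. For $q\neq0$, by the Lemma, it means $v=\|q\|u_q$. ∎

## 4. Proof of (C)

The case $\lambda=0$ is trivial. Otherwise put $q=q_{\lambda,x}$, $\ell=\ell_\lambda(x)$, and
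$$F(\mu)=\log\frac{\ell}{\ell_\lambda(x^\mu)} .$$

**The slope is at most one.** The natural map from $x^\nu$ to $x^\mu$ has Beltrami coefficient of modulus $|\mu-\nu|/|1-\bar\nu\mu|$. Applying (QI) to this map and its inverse gives, as $\mu,\nu\to0$,
$$|F(\mu)-F(\nu)|\le\operatorname{artanh}\Big\|\frac{\mu-\nu}{1-\bar\nu\mu}\Big\|_\infty\le(1+o(1))\,\|\mu-\nu\|_\infty. \tag{3}$$

**The slope along $\mu_q$ is one.** Write $q=dw^2$ locally, with $w=\xi+i\eta$. For $-1<t<1$, the surface $x^{t\mu_q}$ has local coordinates
$$w_t=\frac{w+t\bar w}{1+t}=\xi+i\,\frac{1-t}{1+t}\,\eta .$$
The forms $dw_t^2$ define a quadratic differential on $x^{t\mu_q}$. Its zeros and poles have the same orders as those of $q$, since the cone angles are unchanged. Its vertical foliation is still $|d\xi|=\lambda$, and its area is $\frac{1-t}{1+t}\|q\|$. Therefore
$$F(t\mu_q)=\tfrac12\log\tfrac{1+t}{1-t}=t+o(t). \tag{4}$$

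**These two facts determine the derivative.** Choose a linear map $\sigma:T\to L^\infty$ with $[\sigma v]=v$. By the inverse function theorem, $v\mapsto x^{\sigma v}$ gives local coordinates at $x$. In these coordinates $\log(\ell/\ell_\lambda)$ is $f=F\circ\sigma$, which is Lipschitz near $0$ by (3). The point $x^{t\mu}$ has coordinate $t[\mu]+o(t)$, so
$$F(t\mu)=f(t[\mu])+o(t). \tag{5}$$

Fix $v\in T$. Let $L$ be any limit point of the bounded quotient $f(tv)/t$ as the real number $t$ tends to $0$, and let $s\in\mathbb R$. By (A) and (1), the vector $v-su_q$ has a representative $\nu$ with $\|\nu\|_\infty=\kappa(v-su_q)$. Then $s\mu_q+\nu$ represents $v$. By (5), (4) and (3),
$$|f(tv)-st|=|F(ts\mu_q+t\nu)-F(ts\mu_q)|+o(t)\le|t|\,\kappa(v-su_q)+o(t).$$
Thus $|L-s|\le\kappa(v-su_q)$ for every real $s$. By homogeneity, and by $\kappa(u_q)=1$ in the case $a=0$,
$$|aL+b|\le\kappa(av+bu_q)\qquad(a,b\in\mathbb R).$$

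So $av+bu_q\mapsto aL+b$ is a well-defined real functional of norm at most $1$ on the real span of $v$ and $u_q$. Extend it to $T$ by Hahn–Banach. The extension is $\operatorname{Re}\langle\cdot,p\rangle$ for some $p\in Q$ with $\|p\|\le1$, and $\operatorname{Re}\langle u_q,p\rangle=1$. Part (a) of the Lemma forces $p=q/\|q\|$. Hence
$$L=\operatorname{Re}\langle v,q\rangle/\|q\|.$$

Every limit point has this value, so $f(tv)/t$ converges to it. Because $f$ is Lipschitz, the convergence is uniform for $v$ in the compact unit sphere. Thus $f$ is differentiable at $0$, and
$$d\log\ell_\lambda(v)=-\operatorname{Re}\langle v,q\rangle/\|q\|. \tag{6}$$
Since $\|q\|=\ell^2$, this says $\partial\ell_\lambda=-q/(2\ell)$. By (B) and (1),
$$J(\partial\ell_\lambda)=-\tfrac{\ell}{2}\,u_q=iH_\lambda .\qquad∎$$

This completes the proof of the Theorem. Formula (6) is Gardiner's formula, obtained here for every measured foliation.

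**Remark on normalisation.** Parts (A) and (B) give $\|J(q)\|_h=2\|q\|$. This is the dual Teichmüller norm of the real covector $2\operatorname{Re}\langle\cdot,q\rangle$. The last sentence of [MOP, Theorem 4.2], $\kappa^*(\alpha)=\|J(\alpha)\|_h$, holds when read in this way. With the convention $\kappa^*(q)=\|q\|$, it needs a factor $2$ on the left.

## 5. The torus

The proof above includes the torus. It remains only to match our definitions with the separate ones in [MOP, §3].

Let $M=\mathbb C/(\mathbb Z+\tau\mathbb Z)$ and $y=\operatorname{Im}\tau>0$. The affine map $z\mapsto z+\varepsilon(z-\bar z)/(2iy)$ fixes $1$ and sends $\tau$ to $\tau+\varepsilon$. So a tangent vector $\dot\tau$ is represented by the constant Beltrami coefficient $i\dot\tau/(2y)$. Hence $\kappa=|d\tau|/(2y)$, the hyperbolic metric $ds_{\mathbb H}$ of curvature $-4$.

Let $\lambda$ be the foliation with parameters $(a,b)\in\mathbb R^2\setminus\{0\}$. It has intersection number $|ad-bc|$ with the simple curve of period $c+d\tau$. Put $w=a+b\tau$. In [MOP], its length is $\ell=|w|/\sqrt y$, and its twist deformation is
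$$t\mapsto\frac{\tau-taw/\ell}{1+tbw/\ell},$$
with initial velocity $-w^2/\ell$.

The differential $q=-\bar w^2y^{-2}dz^2$ has vertical foliation $|\operatorname{Im}(\bar w\,dz)|/y$, which has the intersection numbers of $\lambda$. So $q=q_{\lambda,\tau}$, and
$$\|q\|=\ell^2,\qquad \frac{i\ell}{2}\,\mu_q=\frac{i}{2y}\Big(-\frac{w^2}{\ell}\Big).$$
The two definitions of length and of horocyclic vector therefore agree. Part (A) now gives $\|\cdot\|_h=2\,ds_{\mathbb H}$, which is [MOP, Theorem 3.1].

Let $g$ be the real inner product with norm $\kappa$. Then $g(Jq,v)=\operatorname{Re}\langle v,q\rangle$ for all $q$ and $v$. The Weil–Petersson form $\omega=i\,d\tau\wedge d\bar\tau/(4y^2)$ satisfies $\omega(X,Y)=2g(iX,Y)$. So (C) becomes Wolpert's duality
$$\omega(H_\lambda,\cdot)=d\ell_\lambda .$$
Finally, Thurston's norm $\sup_{\lambda\neq0}d\log\ell_\lambda(v)$ equals $\kappa(v)$ by (6). The covector $\omega(X,\cdot)$ therefore has Thurston conorm $2\kappa(X)=\|X\|_h$. Thus $X\mapsto\omega(X,\cdot)$ is a linear isometry, which is [MOP, Theorem 3.2].

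## Appendix: the classical proof of (QI)

First let $\lambda$ be a simple closed curve of weight $1$. Off finitely many leaves, the flat surface of $q_{\lambda,y}$ is a cylinder of width $1$ swept out by closed leaves. These leaves are shortest in their homotopy class [St]. Their length equals the area $c=\ell_\lambda(y)^2$. Define $c'$ in the same way for $y'$.

Let $h$ be the given $K$-quasiconformal map, and let $|Dh|$ be the operator norm of its derivative in the two flat metrics. The map $h$ is absolutely continuous on almost every closed leaf, and the image of that leaf has length at least $c'$. Integrating across the cylinder and applying Cauchy–Schwarz gives
$$c'^2\le\Big(\int|Dh|\Big)^2\le c\int|Dh|^2\le cK\int\operatorname{Jac}h=cKc'.$$
So $c'\le Kc$. Both sides of (QI) are continuous and homogeneous of degree $2$ in $\lambda$. Weighted simple closed curves are dense in $\mathcal{MF}$ [FLP], so (QI) holds for every $\lambda$. ∎
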